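# Cocompact domains in oriented flag manifolds: a converse to the Stecker–Treib theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stecker and Treib showed that an Anosov representation, an oriented lift of its limit map and a balanced ideal give a cocompact domain of discontinuity in an oriented flag manifold. We turn this into an equivalence, valid for every representation of a non-elementary hyperbolic group and without their linearity assumption. For free groups, and for reductive representations of closed surface groups, we show that every cocompact domain whose complement has codimension at least two comes from their construction. In particular, the existence of such a domain forces the representation to be Anosov. The codimension bound is sharp.

## 1. Introduction

Let $G$ be a connected noncompact semisimple Lie group with finite centre, $B$ a minimal parabolic subgroup, and $B_0$ its identity component. An *oriented flag manifold* is a quotient $Y=G/P$, where $P$ is closed and $B_0\subset P\subsetneq G$. Examples are ordinary flag manifolds, spheres and oriented Grassmannians.

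Throughout, $\Gamma$ is a non-elementary hyperbolic group and $\rho:\Gamma\to G$ is an **arbitrary** homomorphism. We usually omit $\rho$ from the notation. A *cocompact domain* is an open invariant set $\Omega\subset Y$, possibly empty, on which $\Gamma$ acts properly discontinuously with compact quotient.

### Known results

Stecker and Treib [ST, Theorem 1.1] extended work of Guichard–Wienhard [GW] and Kapovich–Leeb–Porti [KLP] as follows. Suppose that $G$ is linear, $\rho$ is Anosov, and the limit map lifts equivariantly to an oriented flag manifold. Then every balanced ideal of relative positions defines a cocompact domain in $Y$. We call these sets *balanced domains* (Definition 2.2). Thus the assertion that a domain is balanced includes the assertion that $\rho$ is Anosov.

The strongest converse I know of is due to Stecker [S, Theorem 1.1]. If $\rho$ is Borel Anosov and $Y$ is unoriented, then the lift to $G/B$ of any cocompact domain is a union of components of a balanced domain. Stecker remarks that his method works only for Borel Anosov representations, and suggests an extension to the oriented setting.

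Carvajales–Stecker [CS] and Cano–López-Flores–Seade–Shaw [CLSS] study properness and maximality of domains in more general settings, but do not classify cocompact domains. The Anosov property has also been deduced from other kinds of cocompactness: on bordifications of the symmetric space, under a regularity assumption [KL], and on convex sets [DGK, Z].

### New results

Call a cocompact domain $\Omega$ *fibred* if there is a continuous equivariant map $\pi:Y\setminus\Omega\to\partial\Gamma$ with the following property:

> If $\gamma_n\to x\in\partial\Gamma$, the points $c_n$ stay in a compact subset of $\Omega$, and $\gamma_nc_n\to p$, then $\pi(p)=x$.

This condition depends only on the topological action of $\Gamma$ on $Y$.

**Theorem A.** *A subset of $Y$ is a fibred cocompact domain if and only if it is a balanced domain.*

The "if" direction contains the Stecker–Treib theorem, now for all $G$ with finite centre. The "only if" direction recovers the Anosov property, the oriented lift and the balanced ideal from the topological action.

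The next theorem assumes neither a fibration nor the Anosov property. Say that $\Omega$ has *thin complement* if $\dim(Y\setminus\Omega)\le\dim Y-2$, where $\dim$ is topological dimension.

**Theorem B.** *Let $\Omega\subset Y$ be a cocompact domain with thin complement. Suppose that either*

1. *$\Gamma$ is virtually free; or*
2. *$\Gamma$ acts properly and cocompactly by isometries on $\mathbb H^2$, and $\operatorname{Ad}\rho(g)$ is diagonalizable over $\mathbb C$ for some $g\in\Gamma$ of infinite order.*

*Then $\rho$ is Anosov and $\Omega$ is a balanced domain.*

An element $g$ as in (2) exists whenever the Zariski closure of $\operatorname{Ad}\rho(\Gamma)$ is reductive. Indeed, pass to a torsion-free subgroup of finite index, and use that the semisimple elements of a connected reductive group contain a dense Zariski open set.

For general $\Gamma$, call a $P_\theta$-Anosov representation *pure* if the simple roots of the Levi factor of $P_\theta$ are bounded on the Cartan projection of $\rho(\Gamma)$. Borel Anosov representations are pure. So are convex cocompact representations into a rank one simple group, composed with any nontrivial homomorphism to $G$.

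**Theorem C.** *Let $\rho$ be a pure Anosov representation and $\Omega\subset Y$ any cocompact domain.*

1. *If $\Omega$ is dense, it is balanced.*
2. *If $\rho$ has some balanced domain in $Y$, possibly empty, then $\Omega$ is a union of components of a balanced domain. This hypothesis always holds when $Y$ covers $G/B$.*

Part (2) applies to the lift of any cocompact domain to $G/B_0$. It extends Stecker's theorem to oriented flag manifolds and beyond the Borel Anosov case.

### Sharpness and scope

In Theorem B, thin complement cannot be weakened to nowhere dense complement. A singly degenerate surface group representation $\rho_1$ into $\mathrm{PSL}(2,\mathbb C)$ [Be] is Zariski dense and acts cocompactly on a dense disc in $\mathbb{CP}^1$, but is not Anosov. For free groups, take the action on $\mathbb{RP}^1$ of a Fuchsian pair of pants group with one cusp and two funnels.

Purity cannot be omitted from Theorem C(1). If $\rho_0$ is Fuchsian, then $(\rho_0,\rho_1)$ is Anosov in $\mathrm{PSL}(2,\mathbb R)\times\mathrm{PSL}(2,\mathbb C)$ and acts on $\mathbb{CP}^1$ through $\rho_1$. The same disc is not fibred, by Theorem A for $\rho_1$, and hence not balanced.

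I do not know whether Theorem B holds for all hyperbolic groups, or whether the diagonalizability assumption is needed.

## 2. Definitions and standard facts

### Lie theory

We follow the conventions of [ST]; see [Kn, Chapter VII] for background. Fix an Iwasawa decomposition $G=KAN$, with simple roots $\Delta$ and Cartan projection $\mu$. Put $M=Z_K(\mathfrak a)$, so that $B_0=M_0AN$, and let $N^-$ be opposite to $N$. The symbol $w_0$ denotes a representative in $N_K(\mathfrak a)$ of the longest Weyl group element.

For $\theta\subset\Delta$, let $P_\theta=L_\theta N_\theta$ and $P_\theta^-=L_\theta N_\theta^-$ be the opposite parabolic subgroups whose Levi factor has simple roots $\theta$. Thus $P_\varnothing=B$ and $P_\Delta=G$. A superscript $0$ denotes the identity component. We have
$$P_\theta=MP_\theta^0,\qquad N^-=N_\theta^-\,(N^-\cap L_\theta^0).$$
Distinct algebras $\mathfrak p_\theta$ are not conjugate. A closed subgroup $H\supset B_0$ lies between $P_\theta^0$ and $P_\theta$ for a unique $\theta$, its *type*. The map $u\mapsto uH$ then embeds $N_\theta^-$ as an open subset of $G/H$.

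For $Y=G/P$, put $T=N_K(\mathfrak a)P/P$. This finite set is fixed pointwise by $M_0A$, and the Bruhat decomposition gives
$$Y=NT=N^-T.\tag{2.1}$$
If $p_n\to p$ in a homogeneous space of $G$, we can write $p_n=h_np$ with $h_n\to1$.

Call $\theta$ *symmetric* if $\mathfrak p_\theta^-$ is conjugate to $\mathfrak p_\theta$; equivalently, $P_\theta^-=w_0P_\theta w_0^{-1}$. A pair of flags is then *transverse* if it lies in $G\cdot(P_\theta,w_0P_\theta)$. The flags transverse to $w_0P_\theta$ form the set $N_\theta^-P_\theta/P_\theta$.

### Hyperbolic groups

Put $\overline\Gamma=\Gamma\cup\partial\Gamma$. For $x,y\in\partial\Gamma$, write $\gamma_n\to(x,y)$ if $\gamma_n\to x$ and $\gamma_n^{-1}\to y$. In that case $\gamma_nz_n\to x$ whenever $z_n\to z\ne y$ in $\overline\Gamma$. The action on $\partial\Gamma$ is minimal.

The Gromov product extends $\Gamma$-invariantly to $\overline\Gamma$ [BH, III.H.3]. There is $\delta>0$ such that:

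- $(a\cdot b)_o=\infty$ if and only if $a=b\in\partial\Gamma$;
- if $a_n\to a$ and $b_n\to b$, the upper and lower limits of $(a_n\cdot b_n)_o$ are within $\delta$ of $(a\cdot b)_o$;
- $(a\cdot b)_o\le\delta$ if $o$ lies on a geodesic from $a$ to $b$.

A sequence $\gamma_n\to(x,y)$ is in *Cartan form of type $\eta\subset\Delta$* if
$$\rho(\gamma_n)=k_na_nl_n,\qquad a_n=\exp\mu(\rho(\gamma_n)),\qquad k_n\to k,\quad l_n\to l\ \text{ in }K,$$
where $\alpha(\log a_n)$ is bounded for $\alpha\in\eta$ and tends to infinity for $\alpha\in\Delta\setminus\eta$. Every sequence tending to infinity in $\Gamma$ has such a subsequence. The operators $\operatorname{Ad}(a_n^{-1})$ are then uniformly bounded on $\mathfrak p_\eta$.

### Anosov representations

For symmetric $\theta\subsetneq\Delta$, the representation $\rho$ is *$P_\theta$-Anosov* if:

- **(A1)** $\alpha(\mu(\rho(\gamma)))\to\infty$ as $|\gamma|\to\infty$, for each $\alpha\in\Delta\setminus\theta$;
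- **(A2)** there is a continuous equivariant map $\xi:\partial\Gamma\to G/P_\theta$ taking distinct points to transverse flags;
- **(A3)** if $\gamma_n\to(x,y)$, then $\gamma_n\to\xi(x)$ locally uniformly on the flags transverse to $\xi(y)$.

This is equivalent to the definition in [ST]; see [GGKW, Theorems 1.3 and 5.3]. For a sequence in Cartan form one has
$$\xi(x)=kP_\theta,\qquad \xi(y)=l^{-1}w_0P_\theta.\tag{2.2}$$

### Balanced domains

A *thickening* is a closed $B_0$-invariant subset $Q\subset Y$. By (2.1), $Q=N(Q\cap T)$. Thickenings correspond exactly to the ideals of [ST], via $Q\mapsto Q\cap T$. A thickening is *$w_0$-balanced* if each point of $T$ belongs to exactly one of $Q$ and $w_0Q$.

**Lemma 2.1.** *A thickening $Q$ is $w_0$-balanced if and only if $Y\setminus w_0Q=N^-Q$.*

*Proof.* Both sets are $N^-$-invariant, so they are determined by their intersections with $T$. It suffices to show $T\cap N^-Q=T\cap Q$. Suppose $ut\in Q$, with $u\in N^-$ and $t\in T$. For $a\in A$ in the open positive chamber, the points $a^nut=(a^nua^{-n})t$ lie in $Q$ and converge to $t$. Hence $t\in Q$. ∎

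**Definition 2.2.** A set $\Omega\subset Y$ is a *balanced domain* if there are:

- a set $\theta$ such that $\rho$ is $P_\theta$-Anosov, and a subgroup $H$ of type $\theta$;
- a continuous equivariant lift $\hat\xi:\partial\Gamma\to G/H$ of $\xi$, and an element $w_0$, with $(\hat\xi(x),\hat\xi(y))\in G\cdot(H,w_0H)$ for all $x\ne y$;
- an $H$-invariant $w_0$-balanced thickening $Q\subset Y$,

such that $\Omega=Y\setminus\bigcup_xQ(x)$, where $Q(x)=gQ$ if $\hat\xi(x)=gH$.

For linear $G$, these are the domains of [ST, Theorem 1.1].

## 3. A topological criterion

This section applies to any action of $\Gamma$ on a nonempty compact metric space $Y$.

An *attracting family* is an equivariant family $(Q(x))_{x\in\partial\Gamma}$ of pairwise disjoint nonempty subsets of $Y$, whose graph $\{(x,p):p\in Q(x)\}$ is closed, and which satisfies:

> **(∗)** If $\gamma_n\to(x,y)$ and $p_n\to p\notin Q(y)$, then every accumulation point of $\gamma_np_n$ lies in $Q(x)$.

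**Proposition 3.1.** *A set $\Omega\subset Y$ is a fibred cocompact domain if and only if $\Lambda=Y\setminus\Omega$ is the union of an attracting family.*

*Proof.* Suppose $\Omega$ is fibred, and put $Q(x)=\pi^{-1}(x)$. Since $Y$ is compact and $\Gamma$ is infinite, $\Lambda\neq\varnothing$. By minimality, $\pi$ is onto. Only (∗) remains to be checked.

With notation as in (∗), pass to a subsequence with $\gamma_np_n\to q$. If infinitely many $p_n$ lie in $\Lambda$, then along them $\pi(p_n)\to\pi(p)\ne y$, and so $\pi(q)=\lim\gamma_n\pi(p_n)=x$. Otherwise write $p_n=\beta_nc_n$, with $c_n$ in a fixed compact subset of $\Omega$, and assume $\beta_n\to z\in\overline\Gamma$. Since $p\notin Q(y)$, we have $z\ne y$. Thus $\gamma_n\beta_n\to x$, and again $q\in Q(x)$.

Conversely, take an attracting family. Its union $\Lambda$ is closed, and the map $\pi$ sending $Q(x)$ to $x$ is continuous. Property (∗) gives properness on $\Omega$ and the compatibility condition on $\pi$. It remains to prove cocompactness.

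For $p\in Y$, let $\phi(p)$ be the image under $\pi$ of a chosen nearest point of $\Lambda$. Then $\phi$ extends $\pi$ and is continuous at every point of $\Lambda$.

If the action on $\Omega$ is not cocompact, there are $p_n\in\Omega$ whose entire orbits lie within $1/n$ of $\Lambda$. Put
$$S_n=\{\gamma\in\Gamma:(\gamma^{-1}\cdot\phi(\gamma^{-1}p_n))_1\le3\delta\}.$$
This set contains $1$. It is finite: if $\gamma_j^{-1}\to x\in\partial\Gamma$, then $\phi(\gamma_j^{-1}p_n)\to x$ by (∗), and the Gromov products tend to infinity.

Choose $\gamma_n\in S_n$ of maximal length. Passing to a subsequence, assume
$$\gamma_n^{-1}\to y\in\overline\Gamma,\qquad \gamma_n^{-1}p_n\to q\in Q(z).$$
Then $(y\cdot z)_1\le4\delta$, so $y\ne z$. As a vertex $\beta$ tends to $z$ along a geodesic from $y$ to $z$, the product $(y\cdot\beta)_1$ stays bounded. Fix such a vertex with $|\beta|>2(y\cdot\beta)_1+2\delta$. For large $n$,
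$$|\gamma_n\beta|=|\gamma_n|+|\beta|-2(\gamma_n^{-1}\cdot\beta)_1>|\gamma_n|.$$
On the other hand, $(\gamma_n\beta)^{-1}\to\beta^{-1}y$ and $\phi((\gamma_n\beta)^{-1}p_n)\to\beta^{-1}z$, while
$$(\beta^{-1}y\cdot\beta^{-1}z)_1=(y\cdot z)_\beta\le\delta.$$
So $\gamma_n\beta\in S_n$ for large $n$, contradicting maximality. ∎

This argument replaces the expansion estimates of [KLP, ST].

## 4. Proof of Theorem A

Give $Y$ a $K$-invariant metric, and give its nonempty closed subsets the Hausdorff topology. If $Q$ is a nonempty thickening, its orbit $G\cdot Q=K\cdot Q$ is compact and homeomorphic to $G/\operatorname{Stab}(Q)$. An isometric self-embedding of a compact metric space is onto, so
$$kR\subset R\ \Longrightarrow\ kR=R\qquad(k\in K,\ R\subset Y\text{ closed}).\tag{4.1}$$

### Balanced domains are fibred and cocompact

Take data as in Definition 2.2. The family $Q(x)$ is equivariant and continuous. Its members are nonempty and pairwise disjoint by Lemma 2.1. By Proposition 3.1 it suffices to check (∗). We adapt the properness argument of [KLP].

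Let $\gamma_n\to(x,y)$ and $p_n\to p\notin Q(y)$. Choose $z\ne y$ and $g\in G$ with $(\hat\xi(z),\hat\xi(y))=(gH,gw_0H)$. By Lemma 2.1, $p\in guQ$ for some $u\in N_\theta^-$.

Choose a compact connected set $D\subset gN_\theta^-H/H$ containing $gH$ and a neighbourhood of $guH$. By (A3), the projections of $\gamma_nD$ to $G/P_\theta$ shrink to $\xi(x)$. The sets $\gamma_nD$ are connected and contain the points $\hat\xi(\gamma_nz)\to\hat\xi(x)$. Since $G/H\to G/P_\theta$ is a covering, $\gamma_nD$ shrinks to $\hat\xi(x)$.

Write $p_n=h_np$ with $h_n\to1$. Then $\gamma_nh_nguH\to\hat\xi(x)$. Hence $\gamma_np_n\in\gamma_nh_nguQ\to Q(x)$, which proves (∗).

### Two lemmas for the converse

The converse is in the spirit of Selgrade's theorem on attractors in projective bundles [Se] and its extensions to flag bundles (see [PSS]). Our proof does not use those results.

**Lemma 4.1.** *Let $(Q(x))$ be an attracting family, and let $\gamma_n\to(x,y)$ be in Cartan form of type $\eta$. Suppose that $z_n\to z\ne y$ in $\partial\Gamma$ and $Q(\gamma_nz_n)\to Q(x)$. Then $k^{-1}Q(x)$ is $P_\eta^0$-invariant.*

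*Proof.* Choose a compact neighbourhood $V$ of $1$ in $G$ with $VQ(z)\cap Q(y)=\varnothing$. For all sufficiently small $X\in\mathfrak p_\eta$, the elements
$$v_n=l_n^{-1}\exp(\operatorname{Ad}(a_n^{-1})X)\,l_n$$
lie in $V$ for every $n$. They satisfy $\gamma_nv_n=k_ne^Xk_n^{-1}\gamma_n$.

Given $q\in Q(x)$, choose $p_n\in Q(z_n)$ with $\gamma_np_n\to q$. The points $v_np_n$ accumulate only in $VQ(z)$. By (∗),
$$ke^Xk^{-1}q=\lim\gamma_nv_np_n\in Q(x).$$
The elements $e^X$ with $X$ small generate $P_\eta^0$. ∎

**Lemma 4.2.** *The members of an attracting family are translates of a single thickening, and $x\mapsto Q(x)$ is continuous.*

*Proof.* Given $x$, let $\gamma_n$ follow a geodesic ray from $1$ to $x$, and put $z_n=\gamma_n^{-1}x$. Pass to a subsequence so that $\gamma_n\to(x,y)$ is in Cartan form and $z_n\to z$. Since
$$(\gamma_n^{-1}\cdot z_n)_1=(1\cdot x)_{\gamma_n}\le\delta,$$
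we have $z\ne y$. Lemma 4.1 shows that $Q(x)$ is a $K$-translate of a thickening. In particular, $G\cdot Q(x)=K\cdot Q(x)$.

Given $x'$, choose $\beta_n\in\Gamma$ with $\beta_nx\to x'$, and write $Q(\beta_nx)=k_nQ(x)$ with $k_n\in K$. Taking a limit and using the closed graph, we get $kQ(x)\subset Q(x')$ for some $k\in K$. Symmetrically, $k'Q(x')\subset Q(x)$ for some $k'\in K$. By (4.1), both inclusions are equalities.

Finally, if $x_n\to x$, every Hausdorff accumulation point of $Q(x_n)$ is a $K$-translate of $Q(x)$ contained in $Q(x)$. By (4.1) it equals $Q(x)$. ∎

### Fibred cocompact domains are balanced

Take the attracting family from Proposition 3.1 and the thickening $Q$ from Lemma 4.2. Put $H=\operatorname{Stab}(Q)$ and $\mathcal O=G\cdot Q\cong G/H$. Since $\varnothing\ne Q\ne Y$, the group $H$ has type $\theta\ne\Delta$.

The family itself is a continuous equivariant map $\hat\xi:\partial\Gamma\to G/H$. Let $\xi$ be its projection to $G/P_\theta$. We verify Definition 2.2.

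**Step 1: divergence.** Let $\gamma_n\to(x,y)$ be any sequence in Cartan form, of type $\eta$. By continuity, Lemma 4.1 applies with a constant sequence $z_n=z\ne y$.

Write $k^{-1}Q(x)=gQ$. Then $\operatorname{Ad}(g)\mathfrak p_\theta$ contains $\mathfrak p_\eta$. It is therefore a standard parabolic subalgebra, and so equals $\mathfrak p_\theta$. Consequently
$$\eta\subset\theta,\qquad g\in P_\theta=MP_\theta^0.$$
Thus $k^{-1}Q(x)=mQ$ for some $m\in M$. Replacing $k_n,l_n$ by $k_nm,m^{-1}l_n$, we may assume that $Q(x)=kQ$.

Since $\eta\subset\theta$, conjugation by $a_n$ contracts $N_\theta^-$ to the identity, locally uniformly. For any $u\in N^-$, a subsequence of $a_nua_n^{-1}$ converges to an element of $N^-\cap L_\theta^0\subset H$.

Consider the open subset $O=\{l^{-1}uQ:u\in N_\theta^-\}$ of $\mathcal O$. If $R_n\to R\in O$, then eventually $R_n=l_n^{-1}u_nQ$, with $u_n$ convergent in $N_\theta^-$. Hence
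$$\gamma_nR_n=k_n(a_nu_na_n^{-1})Q\longrightarrow Q(x).\tag{4.2}$$

**Step 2: $Q(z)\in O$ for every $z\ne y$.** By (2.1) for $G/H$, write $lQ(z)=uwQ$, with $u\in N^-$ and $w\in N_K(\mathfrak a)$. The sets $l_n^{-1}uwQ$ converge to $Q(z)$, which is disjoint from $Q(y)$. Their images under $\gamma_n$ are $k_n(a_nua_n^{-1})wQ$. A subsequence of these converges to $khwQ$ for some $h\in H$.

By (∗), $khwQ\subset kQ$. So $wQ\subset Q$, and (4.1) gives $wQ=Q$. Thus $Q(z)=l^{-1}uQ$, which lies in $O$ because $N^-\subset N_\theta^-H$.

**Step 3: $Y\setminus Q(y)=l^{-1}N^-Q$.** Let $p\notin Q(y)$, and write $lp=ut$ with $u\in N^-$ and $t\in T$. The points $l_n^{-1}ut$ converge to $p$. A subsequence of their images $k_n(a_nua_n^{-1})t$ converges to $kht$, with $h\in H$. By (∗), $kht\in kQ$. So $t\in Q$ and $p\in l^{-1}N^-Q$.

Conversely, let $p\in l^{-1}N^-Q$, so that $p\in R$ for some $R\in O$. Suppose $p\in Q(y)$, and choose $x'\ne x$. Since $\gamma_n^{-1}x'\to y$, continuity gives points $p_n\in Q(\gamma_n^{-1}x')$ converging to $p$. Write $p_n=h_np$ with $h_n\to1$. By (4.2), applied to $h_nR$, the points $\gamma_np_n$ accumulate only in $Q(x)$. But they lie in the disjoint compact set $Q(x')$, a contradiction.

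**Step 4: conclusion.** Put
$$Q^*=Y\setminus N^-Q=Y\setminus N_\theta^-Q.$$
This set does not depend on the sequence, and it is invariant under $N_\theta^-$ and $L_\theta^0$. By Step 3 it equals $lQ(y)$, so $Q^*=gQ$ for some $g\in G$. Therefore $\operatorname{Ad}(g)\mathfrak p_\theta\supset\mathfrak p_\theta^-$, with equality by dimension.

It follows that $\theta$ is symmetric, and that $g\in w_0P_\theta^0$ for a suitable representative $w_0$. Thus $Q^*=w_0Q$, and $Q$ is $w_0$-balanced by Lemma 2.1.

For $z\ne y$, Steps 2 and 3 give $u\in N_\theta^-$ with
$$(Q(z),Q(y))=l^{-1}u\,(Q,w_0Q).$$
Every $y\in\partial\Gamma$ occurs for some sequence in Cartan form. So $\hat\xi$ has the relative position required in Definition 2.2, and (A2) holds.

The set $O$ projects homeomorphically onto the set of flags transverse to $\xi(y)=l^{-1}w_0P_\theta$. Hence (4.2) gives (A3) for sequences in Cartan form, and the inclusion $\eta\subset\theta$ gives (A1) along them. Every divergent sequence has such a subsequence, so (A1) and (A3) hold in general. Thus $\rho$ is $P_\theta$-Anosov and $\Omega$ is balanced. ∎

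## 5. Proof of Theorem B

Let $\Omega$ be a nonempty cocompact domain. Fix a compact set $C\subset\Omega$ with $\Gamma C=\Omega$. For $x\in\partial\Gamma$, define
$$Q_\Omega(x)=\{\lim\gamma_nc_n:\ \gamma_n\to x,\ c_n\in C\}.$$
Every compact subset of $\Omega$ lies in finitely many translates of $C$. Hence enlarging $C$ does not change $Q_\Omega(x)$.

These sets are nonempty and form an equivariant family with closed graph. By properness and cocompactness, their union is $\overline\Omega\setminus\Omega$. Thus:

> **(∗∗)** If $\Omega$ is dense and the sets $Q_\Omega(x)$ are pairwise disjoint, then $\Omega$ is fibred. By Theorem A it is balanced.

The following elementary lemma will turn near-coincidences into intersections. It plays the role of the inclination lemma in hyperbolic dynamics; related constructions of dynamically related points appear in [S, CLSS].

**Lemma 5.1.** *Let $E,E'\subset\mathfrak g$ be subspaces with $E+E'=\mathfrak g$. Suppose $s_n\to1$ in $G$, and $q_n,q_n'\to p$ in $Y$. Then there are $X_n\to0$ in $E$ and $X_n'\to0$ in $E'$ such that, for large $n$,*
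$$\exp(\operatorname{Ad}(s_n)X_n)\,q_n=\exp(X_n')\,q_n'.$$

*Proof.* Choose $h_n\to1$ with $h_nq_n=q_n'$. The map
$$G\times E\times E'\to G\times G,\qquad (s,X,X')\mapsto\bigl(s,\ \exp(-X')\exp(\operatorname{Ad}(s)X)\bigr)$$
is a submersion at $(1,0,0)$. Take a continuous local section through that point and evaluate it at $(s_n,h_n)$. ∎

Now assume that $\Omega$ has thin complement. Then $\Omega$ is dense. Moreover, $U\cap\Omega$ is connected for every connected open $U\subset Y$, because a connected $d$-manifold cannot be disconnected by a set of dimension at most $d-2$ [HW, Theorem IV.4 and its corollaries].

Suppose that $p\in Q_\Omega(x)\cap Q_\Omega(x')$ with $x\ne x'$. By (∗∗), it suffices to derive a contradiction.

Let $U_n$ be connected open neighbourhoods shrinking to $p$, and put
$$\Gamma_n=\{\gamma:\gamma C\cap U_n\ne\varnothing\}.$$
Since $p\notin\Omega$, the sets $\Gamma_n$ eventually avoid any finite subset of $\Gamma$. Each $\Gamma_n$ accumulates at both $x$ and $x'$.

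The sets $\gamma C\cap U_n$, for $\gamma\in\Gamma_n$, form a locally finite closed cover of the connected space $U_n\cap\Omega$. Any two of them are therefore joined by a finite chain of intersecting members. If $\gamma C$ meets $\gamma'C$, then $\gamma^{-1}\gamma'$ belongs to a fixed finite set.

We obtain finite chains $\sigma_n\subset\Gamma_n$ with uniformly bounded steps, whose endpoints converge to $x$ and $x'$, and which leave every finite subset of $\Gamma$.

**Case (1).** The group $\Gamma$ is quasi-isometric to a tree. Chains with bounded steps and endpoints converging to distinct boundary points must eventually meet a fixed ball. This is a contradiction.

**Case (2).** Identify $\partial\Gamma$ with $\partial\mathbb H^2$, and fix $o\in\mathbb H^2$. Join consecutive points of $\sigma_no$ by geodesic segments to obtain paths $\tau_n$. These paths leave every compact subset of $\mathbb H^2$.

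Let $J_1,J_2$ be the two arcs of $\partial\mathbb H^2\setminus\{x,x'\}$. Choose a conjugate $g_i$ of $g$ with both fixed points $g_i^\pm$ in $J_i$. To do so, conjugate by a late term of a sequence $\beta_j\to(a,b)$ with $a\in J_i$ and $b\notin\{g^+,g^-\}$.

A ray from $o$ to a point of $J_1$ and a ray from $o$ to a point of $J_2$ together separate $x$ from $x'$ in the closed disc. So, for large $n$, the path $\tau_n$ meets each of the four sets
$$[o,g_1^{\pm})\cup[o,g_2^{\pm}),$$
where the signs are chosen independently. It follows that, for some $i$, it meets **both** $[o,g_i^+)$ and $[o,g_i^-)$. Pass to a subsequence on which $i$ is constant, and rename $g_i$ as $g$.

These two rays stay within bounded distance of the forward and backward $g$-orbits of $o$. Hence $\sigma_n$ passes within bounded distance of $g^{i_n}$ and of $g^{-j_n}$, where $i_n,j_n\to+\infty$. Since $\sigma_n\subset\Gamma_n$, there are points $c_n,c_n'$ in a fixed compact subset of $\Omega$ with
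$$g^{i_n}c_n\to p,\qquad g^{-j_n}c_n'\to p.$$

Let $E$ and $E'$ be the real invariant subspaces of $\operatorname{Ad}\rho(g)$ corresponding to eigenvalues of modulus at least $1$ and at most $1$, respectively. Their sum is $\mathfrak g$. By diagonalizability, $\operatorname{Ad}(g^{-j})|_E$ and $\operatorname{Ad}(g^{j})|_{E'}$ are bounded for $j\ge0$. Lemma 5.1, with $s_n=1$, gives
$$g^{i_n}v_nc_n=g^{-j_n}v_n'c_n',$$
where
$$v_n=\exp(\operatorname{Ad}(g^{-i_n})X_n)\to1,\qquad v_n'=\exp(\operatorname{Ad}(g^{j_n})X_n')\to1.$$
For large $n$, the points $v_nc_n$ and $v_n'c_n'$ lie in a fixed compact subset of $\Omega$, and $g^{i_n+j_n}$ maps the first to the second. This contradicts properness. ∎

## 6. Proof of Theorem C

Let $\rho$ be pure $P_\theta$-Anosov. We may assume that $\Omega\ne\varnothing$. For $y\in\partial\Gamma$, let $N_y$ be the unipotent radical of the stabilizer of $\xi(y)$, and put
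$$Q^+(y)=Y\setminus N_y\Omega.$$
This family is equivariant. Its graph is closed, because $\Omega$ is open and $N_y$ varies continuously with $y$.

**Claim 1.** *If $\gamma_n\to(x,y)$, $p_n\to p\notin Q^+(y)$ and $\gamma_np_n\to q$, then $q\in Q_\Omega(x)$.*

Pass to Cartan form. By (2.2), $N_y=l^{-1}N_\theta^-l$. So there is $u\in N_\theta^-$ with $l^{-1}ulp\in\Omega$. The points $c_n=l_n^{-1}ul_np_n$ converge in $\Omega$, and
$$\gamma_nc_n=k_n(a_nua_n^{-1})k_n^{-1}\gamma_np_n\longrightarrow q.$$
This proves the claim.

It follows that $Q_\Omega(y)\subset Q^+(y)$. Indeed, a point $p\in Q_\Omega(y)$ is a limit of points $\gamma_n^{-1}c_n$, with $\gamma_n\to(x,y)$ for some $x$ and $c_n\to q\in\Omega$. If $p\notin Q^+(y)$, Claim 1 would put $q$ in $Q_\Omega(x)$, which is disjoint from $\Omega$.

**Claim 2.** *If $x\ne y$, then $Q_\Omega(x)\cap Q^+(y)=\varnothing$.*

Let $p=\lim\gamma_nc_n$, where $c_n\in C$ and $\gamma_n\to x$ is in Cartan form. By transversality and (2.2), the subspaces $E=\operatorname{Ad}(k)\mathfrak p_\theta$ and $E'=\operatorname{Lie}(N_y)$ span $\mathfrak g$. Apply Lemma 5.1 with $s_n=k_nk^{-1}$, $q_n=\gamma_nc_n$ and $q_n'=p$. We get
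$$\exp(X_n')p=\gamma_nv_nc_n,\qquad v_n=\exp(\operatorname{Ad}(l_n^{-1}a_n^{-1}k^{-1})X_n).$$
By purity, $\operatorname{Ad}(a_n^{-1})$ is bounded on $\mathfrak p_\theta$, so $v_n\to1$. Thus $\exp(X_n')p\in\Omega$ for large $n$, and $p\in N_y\Omega$. This proves the claim.

The sets $Q_\Omega(x)$ are therefore pairwise disjoint. Part (1) follows from (∗∗).

For part (2), let $(Q_0(x))$ be the attracting family of some balanced domain in $Y$. Define
$$Q_1(x)=Q_\Omega(x)\cup\bigl(Q^+(x)\cap Q_0(x)\bigr).$$
This is an equivariant family of nonempty sets with closed graph, and $Q_\Omega(x)\subset Q_1(x)\subset Q^+(x)$. Its members are pairwise disjoint, by Claim 2 and the disjointness of the sets $Q_0(x)$.

To check (∗), let $\gamma_n\to(x,y)$, $p_n\to p\notin Q_1(y)$ and $\gamma_np_n\to q$. Since $p\notin Q_\Omega(y)$, Claim 1 for the inverse sequence gives $q\in Q^+(x)$. There are now two possibilities.

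- If $p\notin Q^+(y)$, then $q\in Q_\Omega(x)$ by Claim 1.
- Otherwise $p\notin Q_0(y)$, and then $q\in Q_0(x)$.

In both cases $q\in Q_1(x)$. So $Q_1$ is an attracting family, and $\Omega_1=Y\setminus\bigcup_xQ_1(x)$ is balanced by Proposition 3.1 and Theorem A.

Since $Q_1(x)\subset Q^+(x)$, we have $\Omega\subset\Omega_1$. Since $Q_\Omega(x)\subset Q_1(x)$, the frontier of $\Omega$ misses $\Omega_1$. Thus $\Omega$ is open and closed in $\Omega_1$, as required.

Finally, $G/B$ has a $P_\theta$-invariant balanced thickening for every symmetric $\theta\ne\Delta$ ([KLP, §3]; see also [ST, Lemma 3.34]). If $Y$ covers $G/B$, the preimage of this thickening defines a balanced domain in $Y$. ∎

## 7. Projective spaces and spheres

Call a linear representation *$k$-Anosov* if it is $P_\theta$-Anosov for some $\theta$ omitting the $k$-th simple root. Write $\xi^k$ for its limit map into $k$-planes.

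**Corollary D.** *Let $\Gamma$ be the fundamental group of a closed hyperbolic surface, and let $n\ge3$.*

1. *A completely reducible representation $\Gamma\to\mathrm{SL}(n,\mathbb C)$ has a cocompact domain with thin complement in $\mathbb{CP}^{n-1}$ if and only if $n=2k$ and it is $k$-Anosov. The domain is then unique: it is the complement of $\bigcup_x\mathbb P(\xi^k(x))$.*
2. *If a completely reducible representation $\Gamma\to\mathrm{SL}(n,\mathbb R)$ has a cocompact domain with thin complement in $S^{n-1}$, then it is $k$-Anosov for $k=\lfloor n/2\rfloor$. If $n$ is even, the complement is the union of the unit spheres of the spaces $\xi^k(x)$. If $n$ is odd, it is a disjoint union of closed hemispheres, one in each $\xi^{k+1}(x)$.*

*Proof.* By Theorem B, any such domain is balanced. A balanced thickening contains exactly half of $T$.

In $\mathbb{CP}^{n-1}$, we have $|T|=n$, and the thickenings are the subspaces $\mathbb P(\mathbb C^j)$. So $n=2k$ and $Q=\mathbb P(\mathbb C^k)$. Since $H$ preserves $\mathbb C^k$, the representation is $k$-Anosov and the domain is as stated.

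Conversely, for a $k$-Anosov representation with $n=2k$, this thickening defines a balanced domain. Its complement is a $\mathbb{CP}^{k-1}$-bundle over a circle, and so has codimension $2k-1\ge3$.

In $S^{n-1}$, we have $T=\{\pm e_1,\dots,\pm e_n\}$. The closure of the $N$-orbit of $\pm e_j$ is a closed hemisphere in $\mathbb R^j$, bounded by the unit sphere of $\mathbb R^{j-1}$. A thickening containing $n$ points of $T$ is therefore the unit sphere of $\mathbb R^k$ if $n=2k$, and one of these two hemispheres in $\mathbb R^{k+1}$ if $n=2k+1$. In both cases $H$ preserves $\mathbb R^k$, and in the second case it also preserves $\mathbb R^{k+1}$. The assertions follow. ∎

## References

- **[Be]** L. Bers, *On boundaries of Teichmüller spaces and on Kleinian groups I*, Ann. of Math. 91 (1970).
- **[BH]** M. Bridson, A. Haefliger, *Metric Spaces of Non-Positive Curvature*, Springer, 1999.
- **[CLSS]** Á. Cano, M. M. López-Flores, J. Seade, A. Shaw, *Levi dynamics and largest domains of discontinuity on flag manifolds*, arXiv:2611.29949; *Cartan dynamics and limit sets on flag manifolds*, arXiv:2611.17510.
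- **[CS]** L. Carvajales, F. Stecker, *Anosov representations acting on homogeneous spaces: domains of discontinuity*, arXiv:2308.08607.
- **[DGK]** J. Danciger, F. Guéritaud, F. Kassel, *Convex cocompact actions in real projective geometry*, Ann. Sci. Éc. Norm. Supér. 57 (2024).
- **[GGKW]** F. Guéritaud, O. Guichard, F. Kassel, A. Wienhard, *Anosov representations and proper actions*, Geom. Topol. 21 (2017).
- **[GW]** O. Guichard, A. Wienhard, *Anosov representations: domains of discontinuity and applications*, Invent. Math. 190 (2012).
- **[HW]** W. Hurewicz, H. Wallman, *Dimension Theory*, Princeton University Press, 1941.
- **[KL]** M. Kapovich, B. Leeb, *Finsler bordifications of symmetric and certain locally symmetric spaces*, Geom. Topol. 22 (2018).
- **[KLP]** M. Kapovich, B. Leeb, J. Porti, *Dynamics on flag manifolds: domains of proper discontinuity and cocompactness*, Geom. Topol. 22 (2018).
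- **[Kn]** A. Knapp, *Lie Groups Beyond an Introduction*, 2nd ed., Birkhäuser, 2002.
- **[PSS]** M. Patrão, L. San Martin, L. Seco, *Conley index and stable sets for flows on flag bundles*, arXiv:0804.1943.
- **[S]** F. Stecker, *Balanced ideals and domains of discontinuity of Anosov representations*, arXiv:1810.11496.
- **[Se]** J. Selgrade, *Isolated invariant sets for flows on vector bundles*, Trans. Amer. Math. Soc. 203 (1975).
- **[ST]** F. Stecker, N. Treib, *Domains of discontinuity in oriented flag manifolds*, arXiv:1806.04459.
- **[Z]** A. Zimmer, *Projective Anosov representations, convex cocompact actions, and rigidity*, J. Differential Geom. 119 (2021).
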